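\documentclass[a4paper,12pt]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumerate}
\usepackage{hyperref}

\newcommand{\CC}{\mathcal{C}}
\newcommand{\FF}{\mathcal{F}}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\MM}{\mathcal{M}}
\newcommand{\SSS}{\mathcal{S}}
\newcommand{\UU}{\mathcal{U}}
\newcommand{\tp}{\operatorname{tp}}
\newcommand{\vc}{\operatorname{vc}}

\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\newtheorem{remark}[definition]{Remark}
\newtheorem{fact}[definition]{Fact}
\theoremstyle{plain}
\newtheorem{theorem}[definition]{Theorem}
\newtheorem{lemma}[definition]{Lemma}
\newtheorem{proposition}[definition]{Proposition}
\newtheorem{claim}[definition]{Claim}
\newtheorem{thmx}{Theorem}
\renewcommand{\thethmx}{\Alph{thmx}}

\title{A short proof of the characterization of definable compactness in o-minimal structures}
\author{Claude}
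\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\noindent
{\small \emph{Mathematics Subject Classification 2020.} 03C64 (Primary); 52A35, 54D30 (Secondary).}

\begin{abstract}
And\'ujar Guerrero showed that, for definable topologies in o-minimal structures, definable compactness can be expressed equally by directed families, by limits of definable types, by finite transversals and, for Hausdorff spaces or under definable choice, by curves. We give a short proof of the full theorem from textbook o-minimality. It uses no results on forking, no $(p,q)$-theorem and no directed refinements of types. The main tools are an ultrafilter on a family of sets and Helly's theorem on the line. The argument also shows that an $A$-definable family of nonempty sets with the $(\omega,q)$-property, where $q$ exceeds the dimension of its union, is covered by finitely many $A$-definable types.
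\end{abstract}

\section*{Introduction}

This paper gives a short proof that the usual notions of definable compactness agree for topological spaces definable in an o-minimal structure.

Peterzil and Steinhorn~\cite{PS99} defined compactness by the convergence of definable curves. Johnson~\cite{Joh18} and And\'ujar Guerrero, Thomas and Walsberg~\cite{AGTW21} worked with definable directed families of closed sets, and Hrushovski and Loeser~\cite{HL16} with limits of definable types. Peterzil and Pillay~\cite{PP07}, building on Dolich~\cite{Dol04}, found finite transversals for consistent definable families of closed and bounded sets, assuming definable choice. The theorem relating all these notions, Theorem~\ref{thm:B} below, is due to And\'ujar Guerrero~\cite[Theorem 4.6]{AG21}.

We know of two earlier proofs. The one in~\cite{AG21} refines definable types by directed families and completes directed families to types. It obtains transversals through a recursion on cuts followed by two further inductions, and it invokes Matou\v{s}ek's $(p,q)$-theorem~\cite{Mat04} and one direction of the Marker--Steinhorn theorem~\cite{MS94}. The published proof~\cite{AG25} keeps the two results on directed families. For transversals it quotes the description of non-forking formulas by Simon and Starchenko~\cite{SS14}, the equality of forking and dividing~\cite{CK12}, Matou\v{s}ek's theorem and the VC-density bound of~\cite{ADHMS16}. None of these results is used here. Beyond Ramsey's theorem and basic model theory, we need only the textbook statements in Fact~\ref{fact:omin}.

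The paper is organized as follows. Section~\ref{sec:prelim} fixes the terminology.

In Section~\ref{sec:types} we construct definable types in one variable. We show that a finite transversal on the line can be replaced by one whose type is definable. The proof applies Helly's theorem to suitable convex hulls and needs no distinction between definable and non-definable cuts.

In Section~\ref{sec:trans} we produce finite transversals by an ultrafilter argument, and deduce the following.

\begin{thmx}\label{thm:A}
Let $\SSS$ be an $A$-definable family of nonempty sets in an o-minimal structure. Let $q$ be an integer greater than $\dim\bigcup\SSS$ or greater than the VC-codensity of $\SSS$. The following are equivalent.
\begin{enumerate}[(i)]
\item $\SSS$ has the $(m,q)$-property for some integer $m\geq q$.
\item $\SSS$ has the $(\omega,q)$-property.
\item $\SSS$ is contained in the union of finitely many $A$-definable types.
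\end{enumerate}
\end{thmx}

The equivalence of (i) and (iii) comes from \cite[Proposition 3.4, Theorem 3.5 and Corollary 3.14]{AG21}. Condition (ii) answers \cite[Question 3.17]{AG21}. We claim no priority for it, since Jung and P\'alv\"olgyi~\cite{JP24} have a general method that derives such infinite versions from fractional Helly and $(p,q)$-theorems.

In Section~\ref{sec:compact} we prove the main theorem. We pass directly from chains of closed sets to limits of definable types, which is why directed refinements are not needed.

\begin{thmx}\label{thm:B}
For a definable topological space $(X,\tau)$ in an o-minimal structure $\MM$, the following are equivalent.
\begin{enumerate}[(1)]
\item Each downward directed definable family of nonempty closed sets has a common point.
\item Each definable type containing $X$ has a limit in $X$.
\item Each definable family of closed sets contained in a definable type has a common point.
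\item Each consistent definable family of closed sets has a finite transversal.
\item Each definable family $\CC$ of nonempty closed sets with the $(m,q)$-property, for some $m\geq q>\dim\bigcup\CC$, has a finite transversal.
\item Each definable family $\CC$ of nonempty closed sets with the $(m,q)$-property, for some $m\geq q>\vc^*(\CC)$, has a finite transversal.
\end{enumerate}
These conditions imply the next one. They are equivalent to it if $\tau$ is Hausdorff or $\MM$ has definable choice.
\begin{enumerate}[(1)]
\setcounter{enumi}{6}
\item Each definable curve in $X$ converges at both ends.
\end{enumerate}
\end{thmx}

Several ideas are borrowed. From~\cite{AG21} we take the use of boundaries and connectedness in Lemma~\ref{lem:dichotomy}, the two reductions in Lemma~\ref{lem:descent}, the comparison of lower endpoints in Proposition~\ref{prop:types}, and the plan of Proposition~\ref{prop:curves}. Chains are also discussed in~\cite{AG25}. The left--right splitting in Lemma~\ref{lem:pierce} is in the spirit of Gy\'arf\'as and Lehel's work on unions of intervals~\cite{GL70}. The ultrafilter powers in Lemma~\ref{lem:dichotomy} are an elementary form of Morley sequences of coheirs, as used in~\cite{CK12,BKR26}. The count that ends Section~\ref{sec:trans} is a standard one; compare~\cite{Mat04}. All of these steps are proved in full below.

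\section{Preliminaries}\label{sec:prelim}

Let $\MM=(M,<,\ldots)$ be an o-minimal $\LL$-structure whose order is dense and has no endpoints, and let $\UU=(U,<,\ldots)$ be an $|M|^+$-saturated elementary extension. Definability allows parameters and refers to $\MM$, except for subsets of $U^n$, where it refers to $\UU$. We write $S(U)$ for the interpretation in $\UU$ of a definable set $S$. Tuples are finite, $\pi$ is the projection that forgets the last coordinate, and $\dim\emptyset=-\infty$.

A family of sets is \emph{uniform} if its members are defined by instances $\varphi(x,b)$, $b\in B$, of one formula. It is \emph{$A$-definable} if $\varphi$ and $B$ can be taken over $A$. The families in Theorems~\ref{thm:A} and~\ref{thm:B} are understood to have at least one member.

\subsection{Intersection properties}

A \emph{transversal} of a family $\SSS$ is a set meeting all its members. The family is \emph{consistent} if any finitely many members have a common point, and \emph{$k$-inconsistent} if no $k$ distinct members do. For an integer $q\geq1$ and $q\leq m\leq\omega$, it has the \emph{$(m,q)$-property} if it has no $q$-inconsistent subfamily of size $m$.

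The family is \emph{downward directed} if the intersection of any two members contains a member. It is a \emph{chain} if it is linearly ordered by inclusion.

\begin{remark}\label{rem:directed}
A downward directed family with a finite transversal $T$ has a common point. Otherwise each point of $T$ is omitted by some member, and a member contained in all of these misses $T$.
\end{remark}

The \emph{trace} of a point $x$ on a subfamily $\FF\subseteq\SSS$ is $\{S\in\FF:x\in S\}$. The \emph{VC-codensity} $\vc^*(\SSS)$ is the infimum of the reals $r\geq0$ such that the number of traces on subfamilies of size $N$ is $O(N^r)$.

\subsection{O-minimality}

\begin{fact}[{\cite[Chapters 3, 4 and 5]{vdD98}}]\label{fact:omin}
The following hold in any o-minimal structure.
\begin{enumerate}[(a)]
\item For each uniform family there is $l$ such that every member is a union of at most $l$ cells. Cells are definably connected.
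\item If $S\subseteq Y$ are definable and $Y\neq\emptyset$, then the boundary of $S$ relative to $Y$, in the euclidean topology, has dimension less than $\dim Y$.
\item Every definable family has finite VC-codensity.
\end{enumerate}
\end{fact}

Part (c) is used only for the implication (6)$\Rightarrow$(4) in Theorem~\ref{thm:B}.

\begin{remark}\label{rem:convex}
Let $\varphi(t,y)$ be an $\LL(A)$-formula, with $t$ a single variable. By (a) there are $\LL(A)$-formulas $\varphi_1,\ldots,\varphi_l$ such that, for every $b$, the sets $\varphi_i(U,b)$ list the convex components of $\varphi(U,b)$ from left to right, followed by empty sets.

Call a downward closed subset of $U$, possibly empty, an \emph{initial segment}. A convex set $I$ is the difference of two initial segments: its downward closure, and the set of points below all of $I$. Hence $\varphi$ is equivalent to a Boolean combination of $\LL(A)$-formulas all of whose instances define initial segments.
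\end{remark}

\subsection{Definable types}

Types are complete and over $M$, and we view them as ultrafilters of definable sets. Let $A\subseteq M$. A tuple $a$ from $U$ is \emph{$A$-tame} if $\tp(a/M)$ is $A$-definable. This means that, for every $\LL(A)$-formula $\varphi(x,y)$, the set
\[
\varphi(a,M)=\{b\in M^{|y|}:\UU\models\varphi(a,b)\}
\]
is $A$-definable in $\MM$. The empty tuple is $A$-tame, and so is any tuple made of entries of an $A$-tame tuple. A finite subset of $U^n$ is $A$-tame if the concatenation of its elements is.

By a \emph{family over $(A,a)$} we mean an indexed family $(\varphi(a,U,b))_{b\in B}$ of subsets of $U$, where $\varphi$ is an $\LL(A)$-formula and $B\subseteq M^k$ is $A$-definable. Thus the sets live in $\UU$, while the indices range over $\MM$ only. If $a$ is $A$-tame, then a condition on finitely many indices that is first order in $\UU$ over $Aa$ is $A$-definable in $\MM$.

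\section{Types}\label{sec:types}

Fix $A\subseteq M$. The goal of this section is the following.

\begin{proposition}\label{prop:line}
Let $a$ be $A$-tame. If a family over $(A,a)$ has a finite transversal in $U$, then it has a transversal $\{c_1,\ldots,c_r\}$ such that $(a,c_1,\ldots,c_r)$ is $A$-tame.
\end{proposition}

We need two lemmas. The first is Helly's theorem on the line.

\begin{lemma}\label{lem:helly}
Let $a$ be $A$-tame and let $(H_b)_{b\in B}$ be a family of convex sets over $(A,a)$, with $H_b\cap H_{b'}\neq\emptyset$ for all $b,b'\in B$. Then there is $t\in U$ lying in every $H_b$ such that $(a,t)$ is $A$-tame.
\end{lemma}

\begin{proof}
Call an initial segment \emph{large} if it is nonempty and meets every $H_b$. Then $U$ is large, $\emptyset$ is not, and every large segment properly contains every segment that is not large. By saturation there is $t\in U$ such that, for all $Ma$-definable initial segments $D$,
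\[
t\in D\iff D\text{ is large}.
\]
The downward closure of $H_b$ is large, and the set of points below all of $H_b$ is not. So $t\in H_b$ by convexity.

To see that $(a,t)$ is $A$-tame, it suffices by Remark~\ref{rem:convex} to treat $\LL(A)$-formulas $\psi$ for which every $\psi(a,U,e)$ is an initial segment. For $e$ in $M$, the formula $\psi(a,t,e)$ holds exactly when
\[
\psi(a,U,e)\neq\emptyset\quad\text{and}\quad \psi(a,U,e)\cap H_b\neq\emptyset\ \text{ for all }b\in B.
\]
Since $a$ is $A$-tame, these nonemptiness conditions on $e$ and on $(e,b)$ are $A$-definable in $\MM$. Quantifying over $b\in B$ in $\MM$ gives an $A$-definable condition on $e$.
\end{proof}

Now let $(I^1_b)_{b\in B},\ldots,(I^l_b)_{b\in B}$ be families of possibly empty convex sets over $(A,a)$. For $j\leq l$, say that a tuple $\beta$ of indices is \emph{$j$-pierced} if there are $s_1,\ldots,s_j\in U$ such that each entry $b$ of $\beta$ satisfies $s_i\in I^i_b$ for some $i\leq j$.

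\begin{lemma}\label{lem:pierce}
Suppose that $a$ is $A$-tame and that every tuple of $2^l$ indices from $B$ is $l$-pierced. Then there is a tuple $c$ such that $(a,c)$ is $A$-tame and each set $I^1_b\cup\cdots\cup I^l_b$, $b\in B$, contains an entry of $c$.
\end{lemma}

\begin{proof}
We use induction on $l$. For $l=0$ the hypothesis says that $B$ is empty.

Let $l>0$, and let $E$ be the set of tuples of $2^{l-1}$ indices that are not $(l-1)$-pierced. It is $A$-definable because $a$ is $A$-tame. For $\beta\in E$ let $H_\beta$ be the convex hull of the union of the sets $I^l_b$, with $b$ an entry of $\beta$.

Given $\beta,\beta'\in E$, take $s_1,\ldots,s_l$ piercing their concatenation. The first $l-1$ points pierce neither $\beta$ nor $\beta'$, so $s_l\in H_\beta\cap H_{\beta'}$. By Lemma~\ref{lem:helly} there is $t$ lying in every $H_\beta$ with $(a,t)$ $A$-tame. Hence the sets
\[
B^-=\{b\in B:I^l_b\subseteq(-\infty,t)\},\qquad B^+=\{b\in B:I^l_b\subseteq(t,+\infty)\}
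\]
are $A$-definable. For any other $b\in B$ we have $t\in I^l_b$.

As $t\in H_\beta$, no $\beta\in E$ has all its entries in $B^-$, or all in $B^+$. So $B^-$ and $B^+$ both satisfy the hypothesis for the first $l-1$ families. Apply the induction hypothesis to $B^-$ over $(a,t)$ to get $c^-$, and then to $B^+$ over $(a,t,c^-)$ to get $c^+$. The tuple $c=(t,c^-,c^+)$ is as required.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:line}]
Let $T$ be a finite transversal. Split the family into finitely many families of convex sets by Remark~\ref{rem:convex}, and list each of these once for each point of $T$. If the list has length $l$, then the corresponding points of $T$ show that every tuple of indices is $l$-pierced. Apply Lemma~\ref{lem:pierce}.
\end{proof}

\section{Transversals}\label{sec:trans}

We prove Theorem~\ref{thm:A} in two steps. The first finds a finite transversal in $\UU$, and the second makes it tame. The first step does not require a definable index set.

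\begin{lemma}\label{lem:dichotomy}
Let $\SSS$ be a uniform family of at most $|M|$ nonempty subsets of $U^n$, all contained in a definable set of dimension $d$. Then $\SSS$ has a finite transversal or an infinite $(d+1)$-inconsistent subfamily.
\end{lemma}

\begin{proof}
Suppose that there is no finite transversal. Then the sets $\{S\in\SSS:x\notin S\}$, for $x\in U^n$, have the finite intersection property, so they belong to an ultrafilter $\mu$ on $\SSS$. By saturation a consistent subfamily of $\SSS$ has a common point, so \emph{no consistent subfamily belongs to $\mu$}. In particular $\mu$ is nonprincipal.

Define ultrafilters $\mu^k$ on $\SSS^k$ as follows. Let $\mu^0$ be the ultrafilter on a point, and put $E\in\mu^{k+1}$ if $\{\sigma:(S,\sigma)\in E\}\in\mu^k$ for $\mu$-almost all $S$. ``Almost all'' refers to these ultrafilters.

\begin{claim}
If $Y\subseteq U^n$ is definable and $\dim Y<k$, then $Y\cap S_1\cap\cdots\cap S_k=\emptyset$ for almost all $(S_1,\ldots,S_k)$.
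\end{claim}

We prove the claim by induction on $k$. For $k=0$ the set $Y$ is empty. Assume the claim for $k$, and let $\dim Y\leq k$. For $\sigma=(S_1,\ldots,S_k)$ put
\[
W_\sigma=Y\cap S_1\cap\cdots\cap S_k.
\]
Write $W_\sigma$ as a union of at most $l$ cells, with $l$ independent of $\sigma$. Choose $w_1(\sigma),\ldots,w_l(\sigma)\in U^n$ so that each of these cells contains one of them. For $j\leq l$ the subfamily
\[
\SSS_j=\{S\in\SSS:w_j(\sigma)\in S\text{ for almost all }\sigma\}
\]
is consistent. Therefore almost every $S$ lies outside $\SSS_1\cup\cdots\cup\SSS_l$.

Fix such an $S$. For almost all $\sigma$, the set $S$ contains none of the points $w_j(\sigma)$. The boundary of $S\cap Y$ relative to $Y$ has dimension less than $k$, so by induction it misses $W_\sigma$ for almost all $\sigma$. When both conditions hold, each of the cells of $W_\sigma$ misses this boundary and has a point outside $S$. Being definably connected, it is disjoint from $S$. Thus $S\cap W_\sigma=\emptyset$ for almost all $\sigma$, which proves the claim.

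Call a tuple $\rho\in\SSS^i$, $i\leq d+1$, \emph{admissible} if the sets in $(\rho,\sigma)$ have no common point for almost all $\sigma\in\SSS^{d+1-i}$. By the claim the empty tuple is admissible. If $\rho$ is admissible and $i\leq d$, then $(\rho,S)$ is admissible for almost all $S$. We may therefore choose distinct $S_1,S_2,\ldots$, meeting finitely many such conditions at each step, so that every subsequence of length at most $d+1$ is admissible. These sets form a $(d+1)$-inconsistent family.
\end{proof}

\begin{lemma}\label{lem:descent}
Let $(S_b)_{b\in B}$ be an $A$-definable family of subsets of $M^n$. If the sets $S_b(U)$ have a finite transversal, then they have a finite $A$-tame transversal.
\end{lemma}

\begin{proof}
Suppose first that the sets $S_b(U)$ have a common point. We use induction on $n$, the case $n=0$ being trivial. The sets $\pi(S_b\cap S_{b'})(U)$, for $b,b'\in B$, have a common point. So they have a transversal $\{a_1,\ldots,a_m\}\subseteq U^{n-1}$ with $a=(a_1,\ldots,a_m)$ $A$-tame. The sets
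\[
T_b=\{t\in U:(a_i,t)\in S_b(U)\text{ for some }i\leq m\}
\]
form a family over $(A,a)$, and $T_b\cap T_{b'}\neq\emptyset$ for all $b,b'\in B$. By Lemma~\ref{lem:dichotomy} with $d=1$, they have a finite transversal. By Proposition~\ref{prop:line} they have a transversal $\{c_1,\ldots,c_r\}$ with $(a,c_1,\ldots,c_r)$ $A$-tame. The points $(a_i,c_j)$ then form an $A$-tame transversal of the sets $S_b(U)$.

In general, let $\{x_1,\ldots,x_l\}$ be a transversal, and put
\[
S'_b=\{(y_1,\ldots,y_l)\in(M^n)^l:y_i\in S_b\text{ for some }i\leq l\}.
\]
Then $(x_1,\ldots,x_l)$ lies in every $S'_b(U)$, so these sets have a finite $A$-tame transversal. Cut each of its elements into $l$ blocks of length $n$. The blocks form the required transversal.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:A}]
If $l$ types cover $\SSS$, then among any $l(q-1)+1$ members some $q$ lie in the same type, and so have a common point. This gives (iii)$\Rightarrow$(i), and (i)$\Rightarrow$(ii) is clear.

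Assume (ii), and let $d=\dim\bigcup\SSS$. Suppose that $\SSS$ has an infinite $(d+1)$-inconsistent subfamily $\SSS'$. By Ramsey's theorem and (ii), we may shrink $\SSS'$ so that any $q$ of its members have a common point. This forces $q\leq d$. Moreover, if $\FF\subseteq\SSS'$ has size $N$, then each $q$-element subset of $\FF$ is contained in a trace on $\FF$, and each trace has at most $d$ elements. So there are at least $2^{-d}\binom{N}{q}$ traces, whence $q\leq\vc^*(\SSS)$. Together these inequalities contradict the choice of $q$.

Hence there is no such subfamily, in $\SSS$ or in $\{S(U):S\in\SSS\}$. By Lemmas~\ref{lem:dichotomy} and~\ref{lem:descent}, the latter family has a finite $A$-tame transversal. The types over $M$ of its points are $A$-definable and cover $\SSS$.
\end{proof}

\section{Definable compactness}\label{sec:compact}

A \emph{definable topological space} is a definable set $X$ with a topology $\tau$ that has a definable family as a basis. In this section ``closed'' and ``limit'' refer to $\tau$. A \emph{limit} of a type $p$ containing $X$ is a point of $X$ that lies in all the closed sets of $p$.

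A \emph{definable curve} is a definable map $\gamma$ into $X$ from an open interval with endpoints in $M\cup\{\pm\infty\}$. It \emph{converges} to $x$ at an endpoint $e$ if each neighborhood of $x$ contains $\gamma(t)$ for all $t$ in the interval close enough to $e$.

\begin{definition}
The space $(X,\tau)$ is \emph{chain-compact} if every definable chain of nonempty closed sets has a common point.
\end{definition}

Two propositions connect this notion with types and with curves. Theorem~\ref{thm:B} will follow from them and Theorem~\ref{thm:A}.

\begin{proposition}\label{prop:types}
If $(X,\tau)$ is chain-compact, then every definable type containing $X$ has a limit.
\end{proposition}

\begin{proof}
We may assume that $X\neq\emptyset$. Let $(O_b)_{b\in M^k}$ be a definable basis, where empty members are allowed, and put $C_b=X\setminus O_b$. Call $Z\subseteq M^k$ \emph{good} if some point of $X$ lies in $C_b$ for all $b\in Z$. Subsets of good sets are good. The union of a definable chain of good sets $Z$ is good too, by chain-compactness applied to the closed sets $X\cap\bigcap_{b\in Z}C_b$.

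\begin{claim}
Let $\varphi(x,y)$ be an $\LL(M)$-formula, with $|x|=n$ and $|y|=k$. If $\varphi(u,M)$ is good for every $u\in M^n$, then $\varphi(a,M)$ is good for every $M$-tame $a\in U^n$.
\end{claim}

We use induction on $n$, the case $n=0$ being trivial. Write $a=(a',t)$ with $t\in U$, and let $Z=\varphi(a',t,M)$. For $b\in Z$ let $J_b$ be the convex component of $\varphi(a',U,b)$ that contains $t$, and put
\[
Z_b=\{b'\in Z:J_b\cap(-\infty,t]\subseteq J_{b'}\}.
\]
The family $(Z_b)_{b\in Z}$ is definable because $a$ is $M$-tame. It is a chain because the sets $J_b\cap(-\infty,t]$ are linearly ordered by inclusion. Its union is $Z$, since $b\in Z_b$. So it suffices to show that each $Z_b$ is good.

Fix $b\in Z$. By Remark~\ref{rem:convex}, $J_b=\theta(a',U)$ for some $\LL(M)$-formula $\theta(x',s)$. Let $\psi(x',y)$ be the formula
\[
\exists s\,\Big(\theta(x',s)\wedge\forall s'\leq s\,\big(\theta(x',s')\rightarrow\varphi(x',s',y)\big)\Big).
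\]
For $u\in M^{n-1}$ we have
\[
\psi(u,M)=\bigcup_{s\in\theta(u,M)}\ \ \bigcap_{s'\in\theta(u,M),\ s'\leq s}\varphi(u,s',M).
\]
The term with index $s$ is contained in the good set $\varphi(u,s,M)$, and these terms form a definable chain. So $\psi(u,M)$ is good. By induction $\psi(a',M)$ is good. It contains $Z_b$, as the witness $s=t$ shows. This proves the claim.

Now let $a$ realize a definable type $p$ containing $X$, and let $\varphi(x,y)$ say that $x\in C_y$. For $u$ in $M$ the set $\varphi(u,M)$ is good: the point $u$ witnesses this if $u\in X$, and otherwise the set is empty. By the claim, some $z\in X$ lies in every $C_b$ that belongs to $p$. Any closed set in $p$ is an intersection of sets $C_b$, all of which belong to $p$. Hence $z$ is a limit of $p$.
\end{proof}

The converse in the next proposition is due to And\'ujar Guerrero \cite[Lemmas 4.12 and 4.15]{AG21}, and we follow his plan.

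\begin{proposition}\label{prop:curves}
If $(X,\tau)$ is chain-compact, then every definable curve in $X$ converges at both ends. The converse holds if $\tau$ is Hausdorff or $\MM$ has definable choice.
\end{proposition}

\begin{proof}
Let $\gamma$ be a definable curve with left endpoint $e$. The closures of the sets $\gamma((e,s))$ form a definable chain, so they have a common point $z$. For each basic neighborhood $O$ of $z$, the set $\gamma^{-1}(O)$ accumulates at $e$, and so contains an interval $(e,s)$ by o-minimality. Thus $\gamma$ converges to $z$ at $e$. The right endpoint is symmetric.

For the converse, let $X\subseteq M^n$ and let $(C_b)_{b\in B}$ be a definable chain of nonempty closed sets, with $\emptyset\neq B\subseteq M^k$.

We first find a definable map $\gamma:B\to X$ with $\gamma(b)\in C_b$. Definable choice gives one at once, so suppose that $\tau$ is Hausdorff. Put $D_n=\{(b,x):b\in B,\ x\in C_b\}$ and $D_{i-1}=\pi(D_i)$, so that $D_0=B$. We construct definable maps $f_i:D_i\to X$ with $f_i(b,\cdot)$ taking values in $C_b$, starting from $f_n(b,x)=x$. For $v\in D_{i-1}$ let $F\subseteq M$ be the fiber of $D_i$ over $v$. If $F$ has a least element, put $f_{i-1}(v)=f_i(v,\min F)$. Otherwise $F$ begins with an open interval, and we let $f_{i-1}(v)$ be the limit of $f_i(v,t)$ as $t$ decreases to $\inf F$. This limit exists by hypothesis and lies in the closed set $C_b$. It is unique, so it depends definably on $v$. Take $\gamma=f_0$.

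We now show by induction on $k$ that the chain has a common point.

\textbf{Case $k=1$.} For $c\in B$ let $B_c=\{b\in B:C_b\subseteq C_c\}$, so that $\gamma(B_c)\subseteq C_c$. Let
\[
e=\sup_{b\in B}\,\inf B_b\in M\cup\{\pm\infty\}.
\]
Fix $c\in B$. If $b\notin B_c$ then $B_b\supseteq B_c$, so the supremum may be taken over $b\in B_c$. For such $b$ we have $B_b\subseteq B_c$. Hence $e$ is in the closure of $B_c$ for the order topology on $M\cup\{\pm\infty\}$. By o-minimality, $B_c$ contains $e$ or an open interval with endpoint $e$.

Let $T$ consist of $\gamma(e)$, if $e\in B$, and of one limit of $\gamma$ at $e$ from each side on which $B$ contains such an interval. Then $T$ has at most three points and meets every $C_c$. By Remark~\ref{rem:directed} the chain has a common point.

\textbf{Case $k>1$.} For $u\in\pi(B)$ put $C'_u=\bigcap\{C_{(u,t)}:(u,t)\in B\}$. These sets are closed, and nonempty by the case $k=1$. They form a definable chain. Indeed, if $x\in C'_u\setminus C'_v$, then some $C_{(v,t)}$ omits $x$ and is therefore contained in every $C_{(u,s)}$, so $C'_v\subseteq C'_u$. By induction the sets $C'_u$ have a common point, and it lies in every $C_b$.
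\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:B}]
Condition (1) implies chain-compactness, because chains are downward directed. Chain-compactness implies (2) by Proposition~\ref{prop:types}. A limit of a type lies in all its closed sets, so (2) implies (3).

Assume (3), and let $\CC$ be as in (5) or (6). By Theorem~\ref{thm:A} it is covered by definable types $p_1,\ldots,p_l$, each of which may be assumed to contain a member of $\CC$. Each subfamily $\CC\cap p_i$ is definable, so it has a common point by (3). These $l$ points form a transversal of $\CC$. Thus (3) implies both (5) and (6).

A consistent definable family $\CC$ has the $(q,q)$-property for every $q$, and both $\dim\bigcup\CC$ and $\vc^*(\CC)$ are finite. So each of (5) and (6) implies (4). A downward directed family of nonempty sets is consistent, so (4) implies (1) by Remark~\ref{rem:directed}.

Hence (1)--(6) are equivalent to one another and to chain-compactness. The assertions about (7) now follow from Proposition~\ref{prop:curves}.
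\end{proof}

\begin{remark}
By condition (ii) of Theorem~\ref{thm:A}, the same proof allows $m=\omega$ in (5) and (6). The extra hypothesis needed to deduce (1) from (7) cannot be omitted; see \cite[Example 4.16]{AG21}.
\end{remark}

\end{document}
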